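\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sbb}{\mathbb S}
\newcommand{\Abb}{\mathbb A}
\newcommand{\Acal}{\mathcal A}
\newcommand{\Bcal}{\mathcal B}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Leb}{\mathscr L}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\mres}{\mathbin{\vrule height 1.6ex depth 0pt width 0.13ex\vrule height 0.13ex depth 0pt width 1.3ex}}
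\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lin}{Lin}

\title[One-sided limits by means of two cones]{One-sided limits of functions with bounded $\Acal$-variation by means of two cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Arroyo-Rabasa and Skorobogatova: if $\Acal$ is a first-order complex-elliptic operator and $\Acal u$ is a finite measure, then $u$ has one-sided $L^{n/(n-1)}$-approximate limits at almost every point of any countably rectifiable set of codimension one. The proof assumes no trace theorem, no Sobolev or Poincar\'e inequality, and nothing from the theory of $BV$ functions. We write $u$ as a potential of $\Acal u$ in two ways, with kernels supported in two cones that meet only at their vertex. The critical exponent then comes from an elementary estimate for the smaller of two conical Riesz potentials. Operators of higher order are covered as well.
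\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A function of bounded variation has an approximate limit on each side of a rectifiable hypersurface, at almost every point of that hypersurface. This is one of the basic facts in the theory of \textsc{De Giorgi}, \textsc{Federer} and \textsc{Vol'pert}; see \cite[Chapter~3]{AFP}. For functions of bounded deformation, where only the symmetric part of the gradient is a measure, the corresponding fine properties were studied by \textsc{Kohn}~\cite{Kohn} and by \textsc{Ambrosio, Coscia \& Dal Maso}~\cite{ACD}.

Both theories are instances of the following framework. Let $V,W$ be finite-dimensional Euclidean spaces, let $\Omega\subset\R^n$ be open, and consider an operator of order $k$ together with its symbol,
\[
\Acal u=\sum_{|\alpha|=k}A_\alpha\partial^\alpha u,\qquad
\Abb(\xi)=\sum_{|\alpha|=k}\xi^\alpha A_\alpha,\qquad A_\alpha\in\Lin(V;W).
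\]

\begin{definition}[Complex-ellipticity]
We call $\Acal$ \emph{complex-elliptic} if $\Abb(\xi)$ is injective on $\C\otimes V$ for each $\xi\in\C^n\setminus\{0\}$. In that case
\[
c_\Abb\coloneqq\min\bigl\{|\Abb(\xi)v| : \xi\in\Sbb^{n-1},\ v\in V,\ |v|=1\bigr\}>0.
\]
\end{definition}

\begin{definition}[Bounded $\Acal$-variation]
A map $u\in L^1(\Omega;V)$ belongs to $BV^\Acal(\Omega)$ if the distribution $\Acal u$ is a finite $W$-valued Radon measure on $\Omega$.
\end{definition}

Complex-ellipticity goes back to \textsc{Aronszajn} and \textsc{Smith}; see~\cite{Smith}. \textsc{Breit, Diening \& Gmeineder}~\cite{BDG} identified it as the condition under which $BV^\Acal$ has an $L^1$ boundary trace. \textsc{Arroyo-Rabasa \& Skorobogatova}~\cite{AS} then proved that it yields pointwise one-sided limits on rectifiable sets, with the critical exponent $n/(n-1)$. Our aim is to derive their theorem from Hilbert's Nullstellensatz, Rademacher's theorem and the standard comparison of a measure with $\Hcal^{n-1}$ through its upper density. Everything else is calculus and basic integration theory.

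\section{Main results}\label{sec:main}

This section contains the statements and their relation to earlier work. Throughout the paper
\[
n\ge2,\qquad p\coloneqq\frac n{n-1}\in(1,2],
\]
and $\Acal$ has order one unless we say otherwise. (For $n=1$ one has $BV^\Acal=BV$, and one-sided limits exist everywhere in the classical sense.)

\subsection{One-sided limits for complex-elliptic operators}
By a \emph{Lipschitz graph} we mean a rotated copy of the graph of a Lipschitz function $\R^{n-1}\to\R$. A Borel set $\Gamma$ is \emph{countably $\Hcal^{n-1}$-rectifiable} if countably many Lipschitz graphs $M_j$ cover $\Hcal^{n-1}$-almost all of it. An \emph{orientation} of $\Gamma$ is a Borel map $\nu:\Gamma\to\Sbb^{n-1}$ which, for each $j$, is normal to $M_j$ at $\Hcal^{n-1}$-a.e.\ point of $\Gamma\cap M_j$. We write
\[
B_r^\pm(x,\nu)\coloneqq\{y\in B_r(x):\pm(y-x)\cdot\nu>0\}.
\]

\begin{theorem}[One-sided limits, {\cite[Section~2.2]{AS}}]\label{thm:main}
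Suppose that $\Acal$ is complex-elliptic of order one and that $u\in BV^\Acal(\Omega)$. For every countably $\Hcal^{n-1}$-rectifiable set $\Gamma\subset\Omega$ with orientation $\nu$, there are Borel maps $u_\Gamma^\pm:\Gamma\to V$ such that
\begin{equation}\label{eq:limits}
\lim_{r\downarrow0}\fint_{B_r^\pm(x,\nu(x))}|u(y)-u_\Gamma^\pm(x)|^{\frac n{n-1}}\dd y=0
\qquad\text{for $\Hcal^{n-1}$-a.e.\ $x\in\Gamma$,}
\end{equation}
and
\begin{equation}\label{eq:jump}
\int_\Gamma|u_\Gamma^+-u_\Gamma^-|\dd\Hcal^{n-1}\le c_\Abb^{-1}\,|\Acal u|(\Gamma).
\end{equation}
\end{theorem}

In~\cite{AS} the last bound is stated with $C(\Abb)|\Acal u|(\Omega)$ on the right. The form~\eqref{eq:jump} is recorded in \cite[Section~3]{AR}, where the existence of the limits is quoted from~\cite{AS}.

The proof in~\cite{AS}, which is the only one we know of, runs as follows. The trace theorem of~\cite{BDG} provides a candidate for $u_\Gamma^+$ on a Lipschitz graph. Gagliardo's theorem extends it to a $BV$ function on the other side, and this extension is glued to $u$. The pointwise trace theorem in $BV$ is then carried across the graph by a scale-dependent continuity theorem. That theorem needs estimates for the coefficients of averaged Taylor polynomials, as well as the critical Poincar\'e--Sobolev inequality of \textsc{Gmeineder \& Rai\c{t}\u{a}} (see~\cite{GR}), which in turn rests on the endpoint estimate of \textsc{Van Schaftingen}~\cite{VS}. None of these results is used here.

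\subsection{A two-cone inequality}
A \emph{cone} is a closed set $\Ccal\subset\R^n$ with non-empty interior that is invariant under positive dilations. For a finite positive measure $\sigma$ on $\R^n$ we define the conical and the full Riesz potentials
\[
I_\Ccal\sigma(x)\coloneqq\int_{x+\Ccal}\frac{\dd\sigma(y)}{|y-x|^{n-1}},
\qquad I\sigma\coloneqq I_{\R^n}\sigma .
\]
A representation formula of Smith, proved below as Lemma~\ref{lem:smith}, gives $|u|\lesssim I_\Ccal|\Acal u|$ for compactly supported $u$ and \emph{every} cone $\Ccal$. A single potential $I_\Ccal\sigma$ need not be locally $p$-integrable, as a Dirac mass shows. But no point sees a Dirac mass in two different directions, and this suggests using two cones.

\begin{lemma}[Two cones]\label{lem:two}
Let $\Ccal_1,\Ccal_2$ be cones with $\Ccal_1\cap\Ccal_2=\{0\}$. Then every finite positive measure $\sigma$ on $\R^n$ satisfies
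\[
\bigl\|\min\{I_{\Ccal_1}\sigma,\,I_{\Ccal_2}\sigma\}\bigr\|_{L^p(\R^n)}\le C(\Ccal_1,\Ccal_2)\,\sigma(\R^n).
\]
\end{lemma}

\begin{remark}
This estimate belongs to the family of Maz'ya's $\Phi$-inequalities established by \textsc{Stolyarov}~\cite{Sto}. It corresponds to $\Phi(s,t)=\min\{|s|,|t|\}^p$ and a pair of kernels with disjoint supports, so what we contribute is the direct proof. For $p=2$, Stolyarov also reduces matters to a double integral against the source; for $p<2$ he uses energy increments on dyadic lattices. The weight $\sigma(B)^{p-2}$ on balls $B$ centered at a source point, and its comparison with $\int t^{p-2}\dd t$, appear in the work of \textsc{Long \& Zou} \cite[Section~2]{LZ}. In our proof the cone is chosen according to the source point, and no decomposition into scales is needed.
\end{remark}

\subsection{Traces on Lipschitz graphs}
Let $f:\R^{n-1}\to\R$ have Lipschitz constant $\Lambda$. Writing $x=(x',x_n)$, we set
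\[
M\coloneqq\{x_n=f(x')\},\qquad G\coloneqq\{x_n>f(x')\}.
\]
Theorem~\ref{thm:main} is obtained by applying the next statement on both sides of a graph.

\begin{proposition}[Limits from one side]\label{prop:graph}
Let $\Acal$ be complex-elliptic of order one, and let $u\in BV^\Acal(G)$ vanish outside a bounded set. There is a map $Tu\in L^1(M;V)$, with $\|Tu\|_{L^1(M)}\le C(\Abb,\Lambda)|\Acal u|(G)$, such that
\[
\lim_{r\downarrow0}\frac1{r^n}\int_{G\cap B_r(x)}|u(z)-Tu(x)|^p\dd z=0
\qquad\text{for $\Hcal^{n-1}$-a.e.\ $x\in M$.}
\]
\end{proposition}

We define $Tu(x)$ by evaluating Smith's formula at $x\in M$. The idea of getting the $L^1$ bound from that formula and Fubini's theorem is due, on half-spaces, to \textsc{Gmeineder, Rai\c{t}\u{a} \& Van Schaftingen} \cite[Section~3]{GRVS}. Conical Riesz potentials were used for trace estimates by \textsc{Diening \& Gmeineder} \cite[Section~4]{DG}.

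The proof in~\cite{AS} also identifies the pointwise limits with the functional traces. This is not needed for Theorem~\ref{thm:main}, but it is easy to recover.

\begin{corollary}[Gauss--Green formula]\label{cor:GG}
In the setting of Proposition~\ref{prop:graph}, let $\bar u$ be the extension of $u$ by zero and let $\nu$ be the inner unit normal of $G$. Then
\[
\Acal\bar u=\Acal u\mres G+\Abb(\nu)[Tu]\,\Hcal^{n-1}\mres M\qquad\text{on $\R^n$.}
\]
\end{corollary}

Since $\Abb(\nu)$ is injective, any trace that satisfies this formula agrees with $Tu$.

\subsection{Statements for higher-order operators}
As in~\cite{AS}, the result for operators of order $k$ concerns the derivatives of order $k-1$.

\begin{corollary}\label{cor:higher}
Let $\Acal$ be complex-elliptic of order $k\ge2$ and let $u\in BV^\Acal(\Omega)$. Then $U\coloneqq(\partial^\alpha u)_{|\alpha|=k-1}$ is locally integrable. The conclusions of Theorem~\ref{thm:main} hold for $U$, with $C(\Abb)|\Acal u|(\Gamma)$ on the right-hand side of~\eqref{eq:jump}.
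\end{corollary}

\subsection{Structure of the paper}
Section~\ref{sec:prelim} fixes notation and proves Smith's formula. In Section~\ref{sec:proofs} we prove Lemma~\ref{lem:two}, Proposition~\ref{prop:graph} and Theorem~\ref{thm:main}, in that order. The two corollaries are proved in Section~\ref{sec:cor}, and Section~\ref{sec:ex} treats the two classical examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{General notation}
Open and closed balls are denoted by $B_r(x)$ and $\overline B_r(x)$, and $B_r=B_r(0)$. The constant hidden in $\lesssim$ may depend on $n$, $\Abb$, $\Lambda$ and the cones under consideration. Separating the regions $|z-y|<r$ and $|z-y|\ge r$, one finds
\begin{equation}\label{eq:ball}
\int_{B_r(x)}\frac{\dd z}{|z-y|^{n-1}}\lesssim r\qquad\text{for all $x,y\in\R^n$ and $r>0$.}
\end{equation}
In particular, $I\sigma$ is locally integrable for every finite positive measure $\sigma$.

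\subsection{Basic geometric measure theory}
Let $\omega_{n-1}$ be the volume of the unit ball of $\R^{n-1}$. For a positive Radon measure $\sigma$ on an open set, put
\[
\theta^*(\sigma,x)\coloneqq\limsup_{r\downarrow0}\frac{\sigma(B_r(x))}{\omega_{n-1}r^{n-1}}.
\]
The density theorem \cite[Theorem~2.56]{AFP} states that, for a Borel set $E$ and $t>0$,
\begin{equation}\label{eq:density}
\theta^*(\sigma,\cdot)\ge t\ \text{ on $E$}\qquad\Longrightarrow\qquad\sigma(E)\ge t\,\Hcal^{n-1}(E).
\end{equation}
Consequently, $\theta^*(\sigma,\cdot)$ vanishes $\Hcal^{n-1}$-a.e.\ on every $\sigma$-null Borel set.

\subsection{Properties of complex-elliptic operators}
We need only one such property. It is due to \textsc{Smith}~\cite{Smith}, and we include his argument, which starts from Sobolev's integral representation; see also \cite[Section~2]{GRVS}.

\begin{lemma}[Smith's formula]\label{lem:smith}
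Let $\Acal$ be complex-elliptic of order one and let $\Ccal$ be a cone. There is a kernel $K\in C^\infty(\R^n\setminus\{0\};\Lin(W;V))$, positively homogeneous of degree $1-n$ and vanishing outside $\Ccal$, such that
\begin{equation}\label{eq:smith}
u(x)=\int K(y-x)\dd\Acal u(y)\qquad\text{for a.e.\ $x\in\R^n$}
\end{equation}
whenever $u\in BV^\Acal(\R^n)$ has compact support.
\end{lemma}

\begin{proof}
The minors of $\Abb(\xi)$ of size $\dim V$ have no common zero in $\C^n\setminus\{0\}$. By the Nullstellensatz, the ideal they generate contains a power of each $\xi_i$, and hence all monomials of some degree $m\ge1$. By Cramer's rule, each such minor times $\mathrm{id}_V$ has the form $R(\xi)\Abb(\xi)$ for a polynomial matrix $R$. Hence there are polynomial matrices $Q_\alpha$ with
\begin{equation}\label{eq:null}
\xi^\alpha\,\mathrm{id}_V=Q_\alpha(\xi)\Abb(\xi),\qquad|\alpha|=m.
\end{equation}
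Taking real parts of the coefficients and discarding terms of other degrees, we may assume that $Q_\alpha$ is real and homogeneous of degree $m-1$.

Let $u\in C_c^\infty(\R^n;V)$. For each $\omega\in\Sbb^{n-1}$, Taylor's formula gives
\[
u(x)=\frac{(-1)^m}{(m-1)!}\int_0^\infty t^{m-1}\frac{\mathrm d^m}{\mathrm dt^m}u(x+t\omega)\dd t.
\]
Integrate this against a function $\eta\in C^\infty(\Sbb^{n-1})$ with integral one and support in~$\Ccal$. The result is
\[
u(x)=\sum_{|\alpha|=m}\int k_\alpha(h)\,\partial^\alpha u(x+h)\dd h,
\qquad
k_\alpha(h)\coloneqq\frac{(-1)^m m}{\alpha!}\,\frac{h^\alpha}{|h|^n}\,\eta\Bigl(\frac h{|h|}\Bigr).
\]
Now insert $\partial^\alpha u=Q_\alpha(D)\Acal u$ and integrate by parts $m-1$ times. As $k_\alpha$ is homogeneous of degree $m-n$, the boundary terms on a small sphere $\partial B_\eps$ are $O(\eps)$. We obtain~\eqref{eq:smith} with $K\coloneqq(-1)^{m-1}\sum_\alpha Q_\alpha(D)k_\alpha$.

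By mollification, the identity
\begin{equation}\label{eq:conv}
u=\check K*\Acal u,\qquad\check K(h)\coloneqq K(-h),
\end{equation}
extends to all compactly supported distributions $u$. When $\Acal u$ is a measure, this is~\eqref{eq:smith}, and the integral converges absolutely for a.e.\ $x$ by~\eqref{eq:ball}.
\end{proof}

By homogeneity and the mean value theorem, the kernel satisfies, for $h\neq0$,
\begin{equation}\label{eq:kernel}
|K(h)|\lesssim\frac{\mathbf 1_\Ccal(h)}{|h|^{n-1}},
\qquad
|K(h-z)-K(h)|\lesssim\frac{|z|}{|h|^n}\quad\text{if $|h|\ge2|z|$.}
\end{equation}

\section{Proofs of the structural properties}\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:two}}
Write $F\coloneqq\min\{I_{\Ccal_1}\sigma,I_{\Ccal_2}\sigma\}$ and $S\coloneqq\sigma(\R^n)$. We may assume that $S>0$, so that $0<I\sigma<\infty$ almost everywhere.

\smallskip
\textit{Step 1. Choosing the cone.}
The function $a\mapsto\max_i\dist(a,\Ccal_i)$ is continuous, positively $1$-homogeneous, and positive away from the origin. So there is $\delta>0$ such that every $a\in\R^n$ admits an index $i$ with $\dist(a,\Ccal_i)\ge\delta|a|$. For this index,
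\[
|a|+|b|\le2|a|+|a-b|\le L|a-b|\quad\text{for all $b\in\Ccal_i$},\qquad L\coloneqq1+2/\delta.
\]
We apply this with $a=y-x$ and $b=z-x$. In terms of the ellipsoids
\[
E_{y,z}\coloneqq\{x\in\R^n:|x-y|+|x-z|\le L|y-z|\},
\]
it shows that
\[
F(x)\le\int\frac{\mathbf 1_{E_{y,z}}(x)}{|x-z|^{n-1}}\dd\sigma(z)\qquad\text{for all $x,y\in\R^n$.}
\]
Integrating against $|x-y|^{1-n}\dd\sigma(y)$ gives a bound for $F(x)\,I\sigma(x)$. Since $F\le I\sigma$, we also have $F^p\le(I\sigma)^{p-2}\,F\,I\sigma$ almost everywhere. Tonelli's theorem now yields
\begin{equation}\label{eq:triple}
\int F^p\dd x\le\iint\biggl(\int_{E_{y,z}}\frac{I\sigma(x)^{p-2}\dd x}{|x-y|^{n-1}|x-z|^{n-1}}\biggr)\dd\sigma(z)\dd\sigma(y).
\end{equation}

\smallskip
\textit{Step 2. The integral in $x$.}
If $y=z$, then $E_{y,z}$ is a point and the inner integral is zero. Otherwise let $d\coloneqq|y-z|$. Every point $x$ is at distance at least $d/2$ from $y$ or from $z$, and $E_{y,z}\subset\overline B_{Ld}(y)$. Hence~\eqref{eq:ball} gives
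\[
\int_{E_{y,z}}\frac{\dd x}{|x-y|^{n-1}|x-z|^{n-1}}\lesssim d^{2-n}.
\]
For $x\in E_{y,z}$, the ball $\overline B_d(y)$ is contained in $\overline B_{(L+1)d}(x)$, and therefore
\[
I\sigma(x)\gtrsim d^{1-n}\,m_y(z),\qquad\text{where }m_y(z)\coloneqq\sigma\bigl(\overline B_{|y-z|}(y)\bigr).
\]
Now $p-2\le0$ and $(1-n)(p-2)=n-2$, so the powers of $d$ cancel. The inner integral in~\eqref{eq:triple} is thus $\lesssim m_y(z)^{p-2}$, which is to be read as $1$ when $p=2$.

\smallskip
\textit{Step 3. The integral in $z$.}
Fix $y$ and $t\ge0$. The set $\{m_y\le t\}$ is a union of closed balls centered at $y$, each of mass at most $t$. Hence $\sigma(\{m_y\le t\})\le\min\{t,S\}$, and the layer-cake formula gives
\[
\int m_y(z)^{p-2}\dd\sigma(z)\le\int_0^S t^{p-2}\dd t=\frac{S^{p-1}}{p-1}.
\]
Integrating in $y$, we conclude that $\int F^p\dd x\lesssim S^p$. \qed

\subsection{Proof of Proposition~\ref{prop:graph}}
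Let $\sigma\coloneqq|\Acal u|\mres G$, regarded as a measure on $\R^n$. Introduce the height above $M$ and a cone around $e_n$ by
\[
\tau(y)\coloneqq y_n-f(y'),\qquad\Ccal\coloneqq\{h\in\R^n:h_n-\Lambda|h'|\ge|h|/2\}.
\]
Then $M=\{\tau=0\}$, $G=\{\tau>0\}$, and
\begin{equation}\label{eq:height}
\tfrac12|y-x|\le\tau(y)-\tau(x)\le(1+\Lambda)|y-x|\qquad\text{whenever $y\in x+\Ccal$.}
\end{equation}
Since $n\ge2$, we can fix cones $\Ccal_1,\Ccal_2\subset\Ccal$ with $\Ccal_1\cap\Ccal_2=\{0\}$. Their kernels $K_1,K_2$ from Lemma~\ref{lem:smith} satisfy
\begin{equation}\label{eq:repG}
u(z)=\int_G K_i(y-z)\dd\Acal u(y)\qquad\text{for a.e.\ $z\in G$ and $i=1,2$.}
\end{equation}
Indeed, given $\delta>0$, apply Lemma~\ref{lem:smith} to $\chi u$, where $\chi\in C_c^\infty(G)$ is such that $\chi u=u$ on $\{\tau>\delta\}$. By~\eqref{eq:height}, this open set contains $z+\Ccal$ whenever it contains $z$. So~\eqref{eq:repG} holds almost everywhere on it, and $\delta$ is arbitrary.

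\smallskip
\textit{Step 1. Definition of the trace.}
We claim that
\begin{equation}\label{eq:shadow}
\int_M\frac{\mathbf 1_\Ccal(y-x)}{|y-x|^{n-1}}\dd\Hcal^{n-1}(x)\lesssim1\qquad\text{for all $y\in\R^n$.}
\end{equation}
By~\eqref{eq:height}, only points with $\tau(y)/(1+\Lambda)\le|y-x|\le2\tau(y)$ contribute. For $\tau(y)\le0$ they form a null set. For $\tau(y)>0$ they form a subset of $M$ of measure $\lesssim\tau(y)^{n-1}$, on which the integrand is $\lesssim\tau(y)^{1-n}$. This proves~\eqref{eq:shadow}.

By Tonelli's theorem, $\int_M I_\Ccal\sigma\dd\Hcal^{n-1}\lesssim\sigma(G)$. In view of~\eqref{eq:kernel}, the integrals
\[
a_i(x)\coloneqq\int_G K_i(y-x)\dd\Acal u(y),\qquad i=1,2,
\]
converge absolutely for $\Hcal^{n-1}$-a.e.\ $x\in M$, and $Tu\coloneqq a_1$ obeys the asserted $L^1$ bound. Moreover $\sigma(M)=0$, so by~\eqref{eq:density} almost every $x\in M$ satisfies both
\begin{equation}\label{eq:good}
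I_\Ccal\sigma(x)<\infty\qquad\text{and}\qquad\lim_{r\downarrow0}r^{1-n}\sigma(B_r(x))=0.
\end{equation}
We fix such a point, translate it to the origin, and write $a_i=a_i(0)$.

\smallskip
\textit{Step 2. A pointwise estimate.}
Let $\sigma_r\coloneqq\sigma\mres B_{2r}$. By~\eqref{eq:repG},
\[
u(z)-a_i=\int_G\bigl(K_i(y-z)-K_i(y)\bigr)\dd\Acal u(y)\qquad\text{for a.e.\ $z\in G$.}
\]
Let $|z|<r$. For $|y|<2r$ we estimate the two kernels separately, by the first bound in~\eqref{eq:kernel}. For $|y|\ge2r$ we use the second bound. This gives
\begin{equation}\label{eq:pointwise}
|u(z)-a_i|\lesssim I_{\Ccal_i}\sigma_r(z)+\eps(r)\qquad\text{for a.e.\ $z\in G\cap B_r$,}
\end{equation}
where
\[
\eps(r)\coloneqq I_\Ccal\sigma_r(0)+r\int_{\{|y|\ge2r\}}\frac{\dd\sigma(y)}{|y|^n}.
\]
Both terms of $\eps(r)$ tend to zero with $r$. For the first, this follows from $I_\Ccal\sigma(0)<\infty$ and dominated convergence. The second is a tail of the kind estimated by Kohn \cite[Lemma~5.11]{Kohn}. Writing $|y|^{-n}=n\int_{|y|}^\infty\rho^{-n-1}\dd\rho$ and substituting $\rho=rs$, we bound it by
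\[
n\int_2^\infty\frac{\sigma(B_{rs})}{(rs)^{n-1}}\,\frac{\mathrm ds}{s^2}.
\]
By~\eqref{eq:good} and the finiteness of $\sigma$, the function $\rho\mapsto\rho^{1-n}\sigma(B_\rho)$ is bounded and tends to zero as $\rho\downarrow0$. So dominated convergence applies again.

\smallskip
\textit{Step 3. Using both cones.}
Add the two inequalities~\eqref{eq:pointwise} and average over $G\cap B_r$. This set contains $\Ccal\cap B_r\setminus\{0\}$, so its volume is $\gtrsim r^n$. By~\eqref{eq:ball},
\[
|a_1-a_2|\lesssim r^{1-n}\sigma(B_{2r})+\eps(r)\longrightarrow0\qquad\text{as $r\downarrow0$.}
\]
Thus $a_1=a_2=Tu(0)$, and we may take the minimum over $i$ in~\eqref{eq:pointwise}:
\[
|u-Tu(0)|\lesssim\min\{I_{\Ccal_1}\sigma_r,\,I_{\Ccal_2}\sigma_r\}+\eps(r)\qquad\text{a.e.\ on $G\cap B_r$.}
\]
Since $n/p=n-1$, Lemma~\ref{lem:two} yields
\[
\biggl(\frac1{r^n}\int_{G\cap B_r}|u-Tu(0)|^p\dd z\biggr)^{1/p}\lesssim r^{1-n}\sigma(B_{2r})+\eps(r),
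\]
and the right-hand side tends to zero. \qed

\subsection{Proof of Theorem~\ref{thm:main}}
Define $u_\Gamma^\pm(x)$ as the limit, as $j\to\infty$, of the mean of $u$ over $B^\pm_{1/j}(x,\nu(x))$ where this limit exists, and as zero elsewhere. These maps are Borel, because the mean over a half-ball depends continuously on its center and direction.

\smallskip
\textit{Step 1. Existence of the limits.}
It suffices to prove~\eqref{eq:limits} at almost every point of a single Lipschitz graph $M$, with $\nu$ its upward normal and with some vectors in place of $u_\Gamma^\pm(x)$. Indeed, such vectors must be the limits of the means, and reversing $\nu(x)$ only exchanges them. The assertion is local, so after multiplying by a cut-off function we may suppose that $u\in BV^\Acal(\R^n)$ has compact support.

Let $G^+$ and $G^-$ be the open regions above and below $M$. Proposition~\ref{prop:graph} applies to each of them, after a reflection in the case of $G^-$, and provides traces $T^\pm u$. Let $x\in M$ be a point where its conclusion holds on both sides and where $M$ has a tangent plane. By Rademacher's theorem, almost every point of $M$ is of this kind. The half-ball $B_r^+=B_r^+(x,\nu(x))$ then satisfies $\Leb^n(B_r^+\cap G^-)=o(r^n)$, and hence
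\begin{align*}
\int_{B_r^+}|u-T^+u(x)|^p\dd y
&\lesssim\sum_\pm\int_{G^\pm\cap B_r(x)}|u-T^\pm u(x)|^p\dd y\\
&\qquad+|T^+u(x)-T^-u(x)|^p\,\Leb^n(B_r^+\cap G^-)=o(r^n).
\end{align*}
The other half-ball is treated in the same way. This proves~\eqref{eq:limits}.

\smallskip
\textit{Step 2. The bound on the jump.}
We return to the original $u$ and use the usual blow-up argument, as in~\cite{ACD,AS}. Let $\Gamma'\subset\Gamma$ be a Borel set of full $\Hcal^{n-1}$-measure on which~\eqref{eq:limits} holds, and put $g\coloneqq|\Abb(\nu)[u_\Gamma^+-u_\Gamma^-]|$. For $x\in\Gamma'$, the maps $u_r(y)\coloneqq u(x+ry)$ converge in $L^1(B_1)$ to the map $w$ that equals $u_\Gamma^\pm(x)$ on $\{\pm y\cdot\nu(x)>0\}$. Since
\[
\Acal w=\Abb(\nu(x))[u_\Gamma^+(x)-u_\Gamma^-(x)]\,\Hcal^{n-1}\mres\nu(x)^\perp,
\]
the lower semicontinuity of the total variation gives
\[
\omega_{n-1}\,g(x)=|\Acal w|(B_1)\le\liminf_{r\downarrow0}|\Acal u_r|(B_1)=\liminf_{r\downarrow0}\frac{|\Acal u|(B_r(x))}{r^{n-1}}.
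\]
Thus $g\le\theta^*(|\Acal u|,\cdot)$ on $\Gamma'$. Given $\lambda>1$, apply~\eqref{eq:density} to the sets $\Gamma'\cap\{\lambda^j\le g<\lambda^{j+1}\}$ and sum over $j\in\mathbb Z$. We get
\[
c_\Abb\int_\Gamma|u_\Gamma^+-u_\Gamma^-|\dd\Hcal^{n-1}\le\int_\Gamma g\dd\Hcal^{n-1}\le\lambda\,|\Acal u|(\Gamma).
\]
Letting $\lambda\downarrow1$ proves~\eqref{eq:jump}. \qed

\section{Proofs of the additional results}\label{sec:cor}

\subsection{Proof of Corollary~\ref{cor:GG}}
We keep the notation from the proof of Proposition~\ref{prop:graph}, and choose the representative of $u$ given by~\eqref{eq:repG} with $i=1$. For $s>0$,
\[
\|u(\cdot+se_n)-Tu\|_{L^1(M)}\le\int_G\int_M|K_1(y-se_n-x)-K_1(y-x)|\dd\Hcal^{n-1}(x)\dd\sigma(y).
\]
The inner integral is uniformly bounded by~\eqref{eq:shadow}. For fixed $y\in G$ and $s<\tau(y)/2$, its integrand vanishes outside $B_{3\tau(y)}(y)$ by~\eqref{eq:height}, and it tends to zero uniformly on $M$ as $s\downarrow0$. By dominated convergence, $u(\cdot+se_n)\to Tu$ in $L^1(M;V)$.

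Let $\chi_\delta\coloneqq\min\{1,(\tau/\delta-1)_+\}$. This Lipschitz function vanishes near $\R^n\setminus G$, and the product rule gives
\[
\Acal(\chi_\delta\bar u)=\chi_\delta\,\Acal u+\delta^{-1}\mathbf 1_{\{\delta<\tau<2\delta\}}\,\Abb(\nabla\tau)[u]\,\Leb^n .
\]
In the coordinates $z=x+se_n$ with $x\in M$, we have $\nabla\tau(z)\dd z=\nu(x)\dd\Hcal^{n-1}(x)\dd s$. So the last term acts on $\psi\in C_c^\infty(\R^n;W)$ as
\[
\fint_\delta^{2\delta}\int_M\psi(x+se_n)\cdot\Abb(\nu(x))[u(x+se_n)]\dd\Hcal^{n-1}(x)\dd s.
\]
As $\delta\downarrow0$, this converges to $\int_M\psi\cdot\Abb(\nu)[Tu]\dd\Hcal^{n-1}$. Since $\chi_\delta\uparrow\mathbf 1_G$, the other two terms converge to $\Acal\bar u$ and $\Acal u\mres G$. \qed

\subsection{Proof of Corollary~\ref{cor:higher}}
We use the order reduction of \cite[Appendix~A]{AS} and verify what we need of it. For each $\alpha$ with $|\alpha|=k$, choose an index $j(\alpha)$ with $\alpha_{j(\alpha)}>0$. On families $F=(F_\gamma)_{|\gamma|=k-1}$ of $V$-valued maps, define the first-order operator
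\[
\Bcal F\coloneqq\Bigl(\sum_{|\alpha|=k}A_\alpha\,\partial_{j(\alpha)}F_{\alpha-e_{j(\alpha)}},\ \bigl(\partial_iF_{\beta+e_j}-\partial_jF_{\beta+e_i}\bigr)_{i,j,\,|\beta|=k-2}\Bigr).
\]
Then $\Bcal U=(\Acal u,0)$ in the sense of distributions.

The operator $\Bcal$ is complex-elliptic. Indeed, suppose that $\mathbb B(\xi)F=0$, where $\xi\in\C^n$ and $\xi_i\ne0$. The second component says that $F_{\beta+e_j}=(\xi_j/\xi_i)F_{\beta+e_i}$. Iterating, we find $F_\gamma=\xi^\gamma v$ with $v\coloneqq\xi_i^{1-k}F_{(k-1)e_i}$. The first component then reads $\Abb(\xi)v=0$, so $F=0$.

Let $K$ be a kernel for $\Bcal$ from Lemma~\ref{lem:smith}, and let $\chi\in C_c^\infty(\Omega)$. By~\eqref{eq:conv},
\[
\chi U=\check K*(\chi\,\Bcal U)+\check K*\bigl(\mathbb B(\nabla\chi)U\bigr).
\]
The first term is locally integrable by~\eqref{eq:ball}. The second is smooth in the interior of $\{\chi=1\}$, because $K$ is smooth away from the origin. Thus $U\in BV^\Bcal(\Omega')$ for every open $\Omega'\Subset\Omega$. It remains to apply Theorem~\ref{thm:main} to $\Bcal$ and $U$ on $\Omega'$, and to let $\Omega'$ exhaust $\Omega$. \qed

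\section{Examples}\label{sec:ex}

In the two classical cases the identity~\eqref{eq:null} is explicit, so the proof of Theorem~\ref{thm:main} does not even require the Nullstellensatz.

\begin{example}[Gradient]
For $\Acal=D$ we may take $m=1$, and~\eqref{eq:smith} is Sobolev's formula, with
\[
K(h)[P]=-\eta\Bigl(\frac h{|h|}\Bigr)\frac{Ph}{|h|^n},\qquad P\in\Lin(\R^n;V).
\]
Lemma~\ref{lem:two} turns it into the Gagliardo--Nirenberg inequality $\|u\|_{L^p}\lesssim|Du|(\R^n)$ for compactly supported $u$.
\end{example}

\begin{example}[Symmetric gradient]
For $Eu=\frac12(Du+Du^t)$ we may take $m=2$, thanks to the familiar identity
\[
\partial_j\partial_lu^i=\partial_j(Eu)_{il}+\partial_l(Eu)_{ij}-\partial_i(Eu)_{jl}.
\]
Here Lemmas~\ref{lem:two} and~\ref{lem:smith} give Strauss's inequality $\|u\|_{L^p}\lesssim|Eu|(\R^n)$ for compactly supported $u$, and Theorem~\ref{thm:main} gives the one-sided limits of functions of bounded deformation without slicing.
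\end{example}

\end{document}
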